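\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ez}{\e\Z^N}
\newcommand{\po}{\phi^\circ}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{A short convergence proof for discrete crystalline curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crystalline flows, lattice approximation, minimizing movements, redistancing}

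\begin{document}

\begin{abstract}
Chambolle, De Gennaro and Morini proved that a fully discrete minimizing movements scheme converges to the crystalline mean curvature flow, if the interaction weights satisfy a rationality condition or if the mesh is at most of the order of the time step. We give a short, self-contained proof which needs neither assumption. It rests on one barrier, a truncated cone steeper than the distance function, which passes through the redistancing step without error. An example shows that the subflow half of the original statement needs a correction at the sites where the discrete solution is exactly zero, and we prove that half in its corrected form.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the approximation, on the lattice $\ez$ and with time step $h$, of the crystalline mean curvature flow
\begin{equation}\label{law}
V=-\phi(\nu)\,\kappa^\phi .
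\end{equation}
As usual $V$, $\nu$ and $\kappa^\phi$ are the normal velocity, the outer normal and the $\phi$-curvature of the moving boundary. The surface tension comes from pair interactions:
\begin{equation}\label{phi}
\phi(p)=\sum_{e\in\cE}\beta(e)\,|e\cdot p|,
\end{equation}
where $\cE=-\cE\subseteq\Z^N\setminus\{0\}$ is finite and spans $\R^N$, and $\beta(e)=\beta(-e)>0$.

The flow \eqref{law} is well posed up to fattening, both in the viscosity sense of Giga and Po\v z\'ar \cite{GP18} and in the distributional sense of Chambolle, Morini and Ponsiglione \cite{CMP,CMNP}. In the second theory, solutions are built with the variational scheme of \cite{ATW,LS}, in the form given in \cite{Ch04}: one alternately computes a signed distance and solves a Rudin--Osher--Fatemi (ROF) problem. On a lattice, the obvious version of this procedure rounds the interface at every step, which causes drift or pinning unless $\e\ll h$, see \cite{BGN}.

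Chambolle, De Gennaro and Morini \cite{CDM} avoided the rounding by introducing a redistancing operator $S=\frac12(S_-+S_+)$ which acts on functions rather than on sets. Their scheme is $u^{k+1}=JSu^k$, where $J$ solves the discrete ROF problem. Their main result \cite[Theorem~5.2]{CDM} states that, in every dimension and for every closed initial set, the outer and inner limits of the discrete evolutions are a superflow and a subflow of \eqref{law}. It assumes either $\e\le O(h)$ or a rationality condition on $\beta$.

The heart of that proof is a bound on the speed of discrete Wulff shapes. It needs a calibration, built from a description of the faces of the Wulff shape \cite[Appendix~A]{CDM}. It also needs an estimate of the error made by $S$ on a cone. This error is $O(\e)$ per step, and an arithmetic argument shows that it vanishes for rational weights \cite[Appendix~B]{CDM}; hence the two alternative assumptions. The later paper \cite{CDM2}, on isotropic flows, follows the same strategy, with an error $O(\e^2)$ and the restriction $h\gtrsim\e^2$. We know of no other proof of the crystalline result.

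In Theorem~\ref{main} we prove convergence for all weights and with no relation between $\e$ and $h$. Three observations make the proof short.
\begin{enumerate}
\item \emph{The error of $S$ on cones need not be estimated.} Redistancing never lowers a nonnegative value, and it returns a $1$-Lipschitz function. For a lower barrier of slope $2$, the first fact preserves the barrier near its top, and the second then preserves it everywhere else.
\item \emph{Half of $S$ is enough.} The functions $S_-u^k$ form a discrete supersolution by themselves. Each is an infimum of cones, so the required curvature bound follows from the same barrier.
\item \emph{The barrier is calibrated line by line.} The function $(\po-r)^+$ has a flat bottom of length at least a multiple of $r$ on every line with direction in $\cE$. No analysis of faces and no gluing near the tip is needed.
\end{enumerate}
We also dispense with the geometric problem for the level sets of the ROF solution, with $\Gamma$-convergence, and with the compactness result of \cite{CMP}. The proof of Theorem~\ref{main} uses only textbook real analysis.

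Several ideas are borrowed. The scheme, the facts in Proposition~\ref{rof} and Lemma~\ref{redist}, and the linear interpolation of a calibration along flat segments are from \cite{CDM}; our proof of Lemma~\ref{redist} is close to \cite[Section~2]{CDM2}. A cone of slope larger than one is used in \cite[Lemma~3.2]{CMP} to localize a comparison argument in the continuum. What we add is that such a cone absorbs the lattice error. Our passage to the limit is a streamlined form of the one in \cite[Section~4]{CMP} and \cite[Section~5]{CDM}. For the ROF problem we use the dual formulation, as in \cite{ChTV}, and a standard weighted $L^1$ argument.

Our statement differs from that of \cite{CDM} in one further respect. The superflow is the same, namely the limit of the sets $\{u^k\le0\}$. For the subflow we take the complement of the limit of $\{u^k\ge0\}$, whereas the definition in \cite{CDM} amounts to using $\{u^k>0\}$. The two agree if no iterate takes the value zero, which is the generic case, and also if the flow does not fatten (Remark~\ref{ties} and Corollary~\ref{generic}). In general the change is necessary: Appendix~\ref{app} gives an example, with $\e=h$ and nearest neighbour interactions, in which the set defined in \cite{CDM} is not a subflow.

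Section~\ref{sec:flows} recalls the notion of solution. Section~\ref{sec:rof} treats the ROF problem, Section~\ref{sec:scheme} contains the scheme and all the discrete estimates, and Section~\ref{sec:conv} the convergence theorem. The appendix is not used in the proof.

\section{Distributional superflows and subflows}\label{sec:flows}

Let $\po$ be the norm dual to $\phi$. Distances and Lipschitz constants always refer to $\po$, and $\dist(\cdot,\emptyset)=+\infty$. The Wulff shape is
\begin{equation}\label{zonotope}
\W:=\{\po\le1\}=\sum_{e\in\cE}\beta(e)[-e,e],
\end{equation}
because both sets have support function $\phi$. Moreover $\partial\phi(p)=\{\xi\in\W:\xi\cdot p=\phi(p)\}$.

Limits of closed sets are taken in the sense of Kuratowski. Thus $F_n\to F$ if $F$ contains all cluster points of sequences $x_n\in F_n$, and each point of $F$ is the limit of such a sequence. Every sequence of closed sets has a convergent subsequence. The next definition is from \cite{CMP}.

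\begin{definition}\label{def}
Let $E_0\subseteq\R^N$ and $E\subseteq\R^N\times[0,\infty)$ be closed. Write $E(t)$ for the time slices of $E$, and put
\[
d(x,t):=\dist(x,E(t)),\qquad T^*:=\inf\{t>0:E(s)=\emptyset\text{ for all }s\ge t\},
\]
and $\Omega:=(\R^N\times(0,T^*))\setminus E$. Then $E$ is a \emph{superflow} with initial datum $E_0$ if:
\begin{itemize}
\item[(a)] $E(0)\subseteq E_0$;
\item[(b)] $E(s)\to E(t)$ as $s\nearrow t$, for each $t>0$;
\item[(c)] once a slice $E(t)$ is empty, so are all later ones;
\item[(d)] some $z\in L^\infty(\R^N\times(0,T^*);\R^N)$ satisfies $z\in\partial\phi(\nabla d)$ a.e.\ and $\partial_td\ge\Div z$ in $\mathcal D'(\Omega)$, and $\Div z$ is a Radon measure in $\Omega$ whose positive part is in $L^\infty(\Omega\cap\{d\ge\delta\})$ for each $\delta>0$.
\end{itemize}
A relatively open set $A\subseteq\R^N\times[0,\infty)$ is a \emph{subflow} with initial datum $E_0$ if its complement is a superflow with initial datum $\R^N\setminus\Int E_0$.
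\end{definition}

The following uniqueness result, see \cite[Corollary~4.6]{CMP} and \cite[Theorem~4.8]{CMNP}, is used only in Corollary~\ref{generic}.

\begin{theorem}\label{levelset}
For every uniformly continuous $U_0:\R^N\to\R$ there is a continuous function $U$ on $\R^N\times[0,\infty)$, the level set flow, such that the following holds for all but countably many $\lambda$. Every superflow with initial datum $\{U_0\le\lambda\}$ is contained in $\{U\le\lambda\}$, and every subflow with that datum contains $\{U<\lambda\}$. Moreover $\{U\le\lambda\}$ is the closure of $\{U<\lambda\}$, and $\{U<\lambda\}$ is the interior of $\{U\le\lambda\}$.
\end{theorem}

\section{The ROF problem on the lattice}\label{sec:rof}

\subsection{Difference operators}
Fix $\e,h>0$. A \emph{field} is a family $z=(z_e)_{e\in\cE}$ of real functions on $\ez$. We set
\[
\nabla^\e_e u(x):=\frac{u(x+\e e)-u(x)}{\e},\qquad
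\Div_\e z(x):=\sum_{e\in\cE}\beta(e)\,\frac{z_e(x)-z_e(x-\e e)}{\e}.
\]
Summation by parts (for bounded $z$ and summable $\eta$) and the product rule read
\begin{equation}\label{parts}
\sum_x\eta\,\Div_\e z=-\sum_e\beta(e)\sum_xz_e\nabla^\e_e\eta,\qquad
\nabla^\e_e(\eta g)=\eta\,\nabla^\e_eg+g(\cdot+\e e)\,\nabla^\e_e\eta .
\end{equation}
The same formulas hold for functions on $\R^N$, with integrals in place of the sums over $x$. We say that $z$ \emph{calibrates} $u$ if $|z_e|\le1$ and $z_e\nabla^\e_eu=|\nabla^\e_eu|$ everywhere, for all $e\in\cE$.

\subsection{Existence and comparison}
Given $g:\ez\to\R$, the ROF problem asks for $u$ and $z$ with
\begin{equation}\label{EL}
u-h\Div_\e z=g,\qquad z\text{ calibrates }u .
\end{equation}
This is the equation of \cite{CDM}, whose edge variables are $z_{i,i+\e e}=-\beta(e)z_e(i)$.

\begin{proposition}\label{rof}
Problem \eqref{EL} has a solution for every $g$. If $z$ calibrates $u$, $w$ calibrates $v$, and $u-h\Div_\e z\le v-h\Div_\e w$, then $u\le v$.
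\end{proposition}

\begin{proof}
Minimize the finite sum $\sum_x[(g+h\Div_\e z)^2-g^2]$ over the fields with $|z_e|\le1$ that vanish outside the ball $B_n$, and let $u=g+h\Div_\e z$. The derivative of the sum with respect to $z_e(x)$ is $-2h\beta(e)\nabla^\e_eu(x)$. Hence a minimizer satisfies $z_e\nabla^\e_eu=|\nabla^\e_eu|$ in $B_n$. As $n\to\infty$, a subsequence of the minimizers converges pointwise, and the limit solves \eqref{EL}.

For the comparison, let $\delta>0$ and let $\chi$ be the indicator function of $\{u-v>\delta\}$. Where $\nabla^\e_e\chi>0$ we have $\nabla^\e_eu>\nabla^\e_ev$, so $z_e=1$ or $w_e=-1$. The case $\nabla^\e_e\chi<0$ is symmetric, and therefore $(z_e-w_e)\nabla^\e_e\chi\ge0$ everywhere. With $\omega(x)=\exp(-\lambda|x|)$ and $0<\lambda<1$, \eqref{parts} gives
\[
\delta\sum_x\chi\omega\le h\sum_x\chi\omega\,\Div_\e(z-w)\le2h\sum_e\beta(e)\sum_x\chi\,|\nabla^\e_e\omega|\le C\lambda\sum_x\chi\omega,
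\]
where $C$ does not depend on $\lambda$. For small $\lambda$ this forces $\chi\equiv0$.
\end{proof}

Thus $u$ in \eqref{EL} is unique, and we denote it by $Jg$. The operator $J$ is monotone and odd, and it commutes with lattice translations and with adding constants. It therefore preserves the inequalities $g(\cdot+j)\le g+\po(j)$, $j\in\ez$, and so maps $1$-Lipschitz functions to $1$-Lipschitz functions.

\section{The discrete minimizing movements}\label{sec:scheme}

From now on $K:=2\,\#\cE$ and $c:=\max_{[0,1]^N}\po$.

\subsection{The redistancing operator}
For a $1$-Lipschitz function $u$ on $\ez$, the operators of \cite{CDM} are
\begin{equation}\label{S}
\begin{gathered}
a_u(i):=\sup_{u(j)\ge0}\{u(j)-\po(i-j)\},\qquad S_-u(i):=\inf_{u(j)\le0}\{a_u(j)+\po(i-j)\},\\
S_+u:=-S_-(-u),\qquad Su:=\tfrac12(S_-u+S_+u).
\end{gathered}
\end{equation}
They are called $d_-^{\e,\po}$, $\mathrm{sd}_\pm^{\e,\po}$ and $\mathrm{sd}^{\e,\po}$ there. If $u>0$ everywhere then $S_\pm u\equiv+\infty$, and if $u<0$ everywhere then $S_\pm u\equiv-\infty$.

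\begin{lemma}\label{redist}
Let $u$ be $1$-Lipschitz, with $\{u\le0\}$ and $\{u\ge0\}$ nonempty, and let $\rho:=\dist(\cdot,\{u\le0\})$. Then $S_\pm u$ are finite and $1$-Lipschitz, and
\begin{gather}
u\le S_-u\le S_+u\ \text{ on }\{u\ge0\},\qquad S_-u\le S_+u\le u\ \text{ on }\{u\le0\},\label{order}\\
\rho-2c\e\le(S_-u)^+\le\rho\ \text{ on }\ez.\label{close}
\end{gather}
\end{lemma}

\begin{proof}
Since $u$ is $1$-Lipschitz, $a_u\le u$, with equality on $\{u\ge0\}$. Being a supremum of cones, $a_u$ is $1$-Lipschitz. For the same reasons $S_-u\ge a_u$, with equality on $\{u\le0\}$, and $S_-u$ is $1$-Lipschitz. If $u(i)\ge0$, these facts for $u$ and $-u$ give
\[
u(i)=a_u(i)\le S_-u(i)\le\inf_{u(j)\le0}\{u(j)+\po(i-j)\}=-a_{-u}(i)=S_+u(i).
\]
This is the first half of \eqref{order}. The second half is the first one for $-u$.

The function $S_-u$ is $1$-Lipschitz and nonpositive on $\{u\le0\}$, so $S_-u\le\rho$. For the lower bound we may assume $u(i)>0$. Let $u(j)\le0$. The closed $c\e$-neighbourhoods of $\{u>0\}$ and $\{u\le0\}$ cover the segment $[i,j]$ and both meet it, so some $y\in[i,j]$ lies in both. As $a_u$ is $1$-Lipschitz and positive on $\{u>0\}$, we have $a_u(j)+\po(y-j)\ge-c\e$. Also $\po(i-y)\ge\rho(i)-c\e$. Add these inequalities and take the infimum over $j$.
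\end{proof}

\subsection{The scheme}\label{sec:defscheme}
Let $E_0\subseteq\R^N$ be closed. As in \cite{CDM}, the initial function $u^0$ is any $1$-Lipschitz function on $\ez$ such that $u^0(i)<0$ if the cell $i+[0,\e)^N$ meets $E_0$, and $u^0(i)>0$ otherwise. One possible choice takes only the two values $\pm\frac\e2\min_{\Z^N\setminus\{0\}}\po$. The scheme is
\[
u^{k+1}:=JSu^k,\qquad E^k:=\{i\in\ez:u^k(i)\le0\}.
\]
We agree that $J$ and $S_\pm$ fix the constants $\pm\infty$. Each $u^k$ is then $1$-Lipschitz or identically $\pm\infty$. If $E^k$ is empty or equal to $\ez$, it stays so (in the second case $Su^k\le0$), in agreement with the stopping rule of \cite{CDM}. Since $J$ and $S$ are odd, $-u^k$ obeys the same recursion.

We shall not work with $Su^k$, but with
\[
f^k:=S_-u^k,\qquad v^k:=Jf^k .
\]

\subsection{Comparison with truncated cones}
For $r>0$ let $\psi_r:=(\po-r)^+$, the distance from the Wulff shape $r\W$.

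\begin{lemma}\label{barrier}
For all $r,L>0$ we have $J(L\psi_r)\le L\psi_r+Kh/r$.
\end{lemma}

\begin{proof}
Fix $e\in\cE$ and $i\in\ez$. Let $y$ minimize $\psi_r$ on the line $i+\R e$, and put $\ell:=r+\psi_r(y)$, so that $y\in\ell\W$. Write $y$ as a sum according to \eqref{zonotope} and let the coefficient of $e$ vary. We obtain a translate of $\ell\beta(e)[-e,e]$ which lies on the line and in $\ell\W$, and hence consists of minimizers.

The sequence $n\mapsto\psi_r(i+n\e e)$ is convex and coercive. So it decreases strictly, then takes its minimum at $M$ consecutive integers $n_0+1,\dots,n_0+M$, and then increases strictly. By the previous paragraph,
\[
M\ge\max\{1,\lfloor2r\beta(e)/\e\rfloor\}\ge r\beta(e)/\e .
\]
Let $w_e(i+n\e e)$ be $-1$ for $n\le n_0$, $1$ for $n\ge n_0+M$, and affine in between. Doing this for every $e$ and every set $i+\e\Z e$, we get a field $w$ which calibrates $v:=L\psi_r+Kh/r$. Each $e$ contributes at most $2\beta(e)/(M\e)\le2/r$ to $\Div_\e w$. Thus $v-h\Div_\e w\ge L\psi_r$, and Proposition~\ref{rof} applies.
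\end{proof}

If $g$ is $1$-Lipschitz then $|g-g(i)|\le r+\psi_r(\cdot-i)$ for each $i$. The lemma with $r=\sqrt h$ therefore gives
\begin{equation}\label{onestep}
|Jg-g|\le(K+1)\sqrt h .
\end{equation}
The next proposition contains all we need to know about the discrete dynamics.

\begin{proposition}\label{key}
If $f^k$ is finite, then
\begin{align}
f^{k+1}&\ge v^k&&\text{on }\{v^k\ge0\},\label{super}\\
v^k&\le f^k+Kh/f^k&&\text{on }\{f^k>0\}.\label{curv}
\end{align}
Moreover, for all $0\le k\le l$,
\begin{equation}\label{holder}
(f^k)^+\le(f^l)^++(K+3)\sqrt{(l-k)h}\qquad\text{on }\ez .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{order} we have $Su^k\ge f^k$, so $u^{k+1}\ge v^k$. Where $v^k\ge0$, \eqref{order} then gives $f^{k+1}\ge u^{k+1}\ge v^k$. This is \eqref{super}.

Next let $r:=f^k(i)>0$ and $j\in E^k$. By \eqref{close}, $\po(i-j)\ge r$. By \eqref{S}, $f^k\le a_{u^k}(j)+r+\psi_r(\cdot-j)$ on $\ez$. Lemma~\ref{barrier} yields
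\[
v^k(i)\le a_{u^k}(j)+\po(i-j)+Kh/r,
\]
and the infimum over $j$ is \eqref{curv}.

By translation, it is enough to prove \eqref{holder} at the origin. We may assume that $k<l$, that $f^k$ is finite and that $f^l\not\equiv+\infty$. Put
\[
r:=\sqrt{(l-k)h},\qquad b_n:=f^k(0)-r-(n-k)Kh/r,
\]
so that $b_l=f^k(0)-(K+1)r$. If $b_l<2r$ there is nothing to prove. Otherwise we claim that
\begin{equation}\label{induction}
f^n\ge b_n-2\psi_r\quad\text{on }\ez,\qquad k\le n\le l .
\end{equation}
For $n=k$ this holds because $f^k$ is $1$-Lipschitz. If it holds for some $n<l$, then $v^n\ge b_{n+1}-2\psi_r$ by Lemma~\ref{barrier}. On $\{\po\le2r\}$ the right-hand side is at least $b_l-2r\ge0$, so \eqref{super} gives $f^{n+1}\ge b_{n+1}-2\psi_r$ there. In particular $f^{n+1}(0)\ge b_{n+1}$. On $\{\po>2r\}$ we have $\po\le2\psi_r$, and the Lipschitz bound gives
\[
f^{n+1}\ge f^{n+1}(0)-\po\ge b_{n+1}-2\psi_r .
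\]
This proves \eqref{induction}. Hence $f^l(0)\ge b_l$, and \eqref{holder} follows.
\end{proof}

\section{Convergence to the continuum flow}\label{sec:conv}

Let $(\e,h)\to(0,0)$ along an arbitrary sequence, whose terms we index by $h$. After passing to a subsequence, there are a closed set $E$ and a relatively open set $A$ in $\R^N\times[0,\infty)$ such that
\begin{equation}\label{limits}
\Gamma_h:=\{(i,kh):u^k(i)\le0\}\to E,\qquad\{(i,kh):u^k(i)\ge0\}\to(\R^N\times[0,\infty))\setminus A .
\end{equation}
The limits do not change if each point $(i,kh)$ is replaced by the cell $(i+[0,\e]^N)\times[kh,(k+1)h]$, as is done in \cite{CDM}.

\begin{theorem}\label{main}
Let $\phi$ be any norm of the form \eqref{phi}, let $E_0\subseteq\R^N$ be closed, and let $\e,h\to0$ in any way such that \eqref{limits} holds. Then $E$ is a superflow and $A$ is a subflow, both with initial datum $E_0$.
\end{theorem}

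\begin{proof}
We prove that $E$ is a superflow. About $u^0$ we use only that it is $1$-Lipschitz and that all cluster points of the sets $\{u^0\le0\}$ lie in $E_0$. The function $-u^0$ has the same properties with $\R^N\setminus\Int E_0$ in place of $E_0$, so the statement on $A$ follows by changing signs.

Let $d$, $T^*$ and $\Omega$ be as in Definition~\ref{def}. When $f^k$ is finite, choose a field $z^k$ which calibrates $v^k$ and satisfies $v^k=f^k+h\Div_\e z^k$. Otherwise put $z^k=0$. Let $f_h$, $v_h$, $z_h$ take the values $f^k(i)$, $v^k(i)$, $z^k(i)$ on $(i+[0,\e)^N)\times[kh,(k+1)h)$. All the discrete relations then hold pointwise in $\R^N\times[0,\infty)$.

\smallskip\noindent\textbf{Step 1:} (Properties (a), (b), (c)).
Let $\rho_h(x,t):=\dist(x,E^{\lfloor t/h\rfloor})$. By \eqref{close}, $\rho_h$ and $f_h^+$ are both infinite or differ by at most $3c\e$. With $C:=K+3$, \eqref{holder} gives
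\begin{equation}\label{rho}
\rho_h(x,s)\le\rho_h(x,t)+C\sqrt{t-s+h}+6c\e,\qquad0\le s\le t .
\end{equation}
We deduce that, if $0\le s<t$ or $s=t=0$,
\begin{equation}\label{sandwich}
d(x,s)\le\liminf_{h\to0}\rho_h(x,s)\le\limsup_{h\to0}\rho_h(x,s)\le d(x,t)+C\sqrt{t-s}.
\end{equation}
Indeed, the first inequality holds because cluster points of $\Gamma_h$ lie in $E$. For the last one, take $y\in E(t)$ and $(y_h,t_h)\in\Gamma_h$ converging to $(y,t)$. Then apply \eqref{rho} between $s$ and $t_h$, noting that $\rho_h(x,t_h)\le\po(x-y_h)$.

If $x\in E(0)$, \eqref{sandwich} gives $\rho_h(x,0)\to0$, so $x\in E_0$. This is (a). The inequality $d(x,s)\le d(x,t)+C\sqrt{t-s}$ gives (c) and, since $E$ is closed, also (b). For (d) we may assume $T^*>0$.

\smallskip\noindent\textbf{Step 2:} (Convergence of the distances).
By (c), $d$ is finite for $t<T^*$. It is lower semicontinuous because $E$ is closed. By \eqref{rho} and \eqref{sandwich}, for every ball $B$ and every $T<T^*$, the functions $d$ and $\rho_h$ are uniformly bounded on $B\times[0,T]$ for small $h$. In particular
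\[
\int_0^T\big(d(x,s+\tau)+C\sqrt\tau-d(x,s)\big)\,ds\to0\qquad\text{as }\tau\searrow0 .
\]
So \eqref{sandwich} with $t=s+\tau$ shows that, for each $x$, $\rho_h(x,s)\to d(x,s)$ for a.e.\ $s\in(0,T)$. We apply this to a countable dense set of points $x$. As all these functions are $1$-Lipschitz in $x$, the convergence is uniform on $B$ for a.e.\ $s$. By dominated convergence,
\[
m_h(t):=\sup_B|\rho_h(\cdot,t)-d(\cdot,t)|+3c\e+(K+1)\sqrt h\qquad\text{tends to $0$ in }L^1(0,T).
\]

Now let $Q\subseteq\Omega$ be compact, and choose $B$ and $T$ with $Q\subseteq B\times[0,T]$. For small $h$, a fixed neighbourhood of $Q$ does not meet $\Gamma_h$, so $\rho_h$ is bounded away from zero on $Q$. Using \eqref{onestep}, we find $\delta>0$ such that, for small $h$,
\begin{equation}\label{onQ}
f_h,\,v_h\ge\delta,\qquad|f_h-d|\le m_h,\qquad|v_h-d|\le m_h\qquad\text{on }Q .
\end{equation}

\smallskip\noindent\textbf{Step 3:} (The differential inequalities).
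Along a subsequence, each component $z_{h,e}$ converges weakly-$*$ in $L^\infty(\R^N\times(0,T^*))$ to some $\zeta_e$ with $|\zeta_e|\le1$. Put $z:=\sum_e\beta(e)\zeta_e\,e$. Then $z\in\W$ a.e.\ by \eqref{zonotope}, and $\Div_\e z_h\to\Div z$ in distributions by \eqref{parts}. From \eqref{super}, \eqref{curv} and \eqref{onQ},
\begin{equation}\label{divbound}
\Div_\e z_h\le\frac{f_h(\cdot,\cdot+h)-f_h}{h}\qquad\text{and}\qquad\Div_\e z_h\le\frac K{f_h}\le\frac K\delta\qquad\text{on }Q .
\end{equation}
Since $f_h\to d$ in $L^1(Q)$ and $Q$ is arbitrary, we obtain
\[
\Div z\le\partial_td\qquad\text{and}\qquad\Div z\le K/d\qquad\text{in }\mathcal D'(\Omega).
\]
By the second inequality $\Div z$ is a Radon measure in $\Omega$, and its positive part has a density bounded by $K/d$.

\smallskip\noindent\textbf{Step 4:} (The inclusion $z\in\partial\phi(\nabla d)$).
Let $0\le\eta\in C_c^\infty(\Omega)$, and let $Q\subseteq\Omega$ be a compact neighbourhood of its support. The function $g_h:=d-v_h+m_h$ satisfies $0\le g_h\le2m_h$ on $Q$. As $m_h$ depends only on $t$, \eqref{parts} gives
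\[
\sum_e\beta(e)\iint\eta\,z_{h,e}\,(\nabla^\e_ev_h-\nabla^\e_ed)
=\iint\eta\,g_h\Div_\e z_h+\sum_e\beta(e)\iint z_{h,e}\,g_h(\cdot+\e e)\,\nabla^\e_e\eta .
\]
By \eqref{divbound}, the right-hand side is at most a constant times $\int_0^Tm_h\,dt$. Since $z_h$ calibrates $v_h$, it follows that
\[
\sum_e\beta(e)\iint\eta\,|\nabla^\e_ev_h|\le\sum_e\beta(e)\iint\eta\,z_{h,e}\,\nabla^\e_ed+o(1).
\]
On the right, $\nabla^\e_ed\to e\cdot\nabla d$ boundedly and a.e., because $d$ is $1$-Lipschitz in $x$. On the left, $\nabla^\e_ev_h$ is bounded and tends to $e\cdot\nabla d$ in distributions in $\Int Q$ by \eqref{onQ}, hence weakly-$*$. By lower semicontinuity,
\[
\iint\eta\,\phi(\nabla d)\le\iint\eta\,z\cdot\nabla d .
\]
As $z\in\W$, this shows that $z\in\partial\phi(\nabla d)$ a.e.\ in $\Omega$. Almost everywhere on $E$ we have $\nabla d=0$, and $\partial\phi(0)=\W$. This completes the proof of (d).
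\end{proof}

\begin{remark}[Zero values]\label{ties}
In \cite{CDM} the inner limit is defined through the complement of the interior of the union of the cells with $u^k(i)\le0$. In our notation it is the open set $A'$ whose complement is the limit of $\{(i,kh):u^k(i)>0\}$. Clearly
\[
A\subseteq A'\subseteq E,
\]
and $A'=A$ is a subflow if no iterate takes the value $0$.

This is the generic situation. Indeed, if $s\ge0$ and $u\le u'-s$, then \eqref{S} gives $a_u\le a_{u'}-s$ and $S_\pm u\le S_\pm u'-s$, hence $JSu\le JSu'-s$. So, when the scheme starts from $u^0-s$, each value $u^k(i)$ vanishes for at most one $s$, and for all but countably many $s$ none does. For the two-valued function of Section~\ref{sec:defscheme}, $u^0-s$ is an allowed initial function whenever $|s|$ is small.

Appendix~\ref{app} shows that $A'$ need not be a subflow when zero values occur. That example uses a different initial function. We do not know whether the failure can occur for the unshifted two-valued one.
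\end{remark}

In the absence of fattening the distinction disappears, whatever the initial function.

\begin{corollary}\label{generic}
Let $U_0$ and $U$ be as in Theorem~\ref{levelset}. For all but countably many $\lambda$, the scheme with $E_0=\{U_0\le\lambda\}$ satisfies $\Gamma_h\to\{U\le\lambda\}$ as $(\e,h)\to(0,0)$, and $A=A'=\{U<\lambda\}$.
\end{corollary}

\begin{proof}
By Theorems~\ref{main} and~\ref{levelset}, all subsequential limits satisfy $\{U<\lambda\}\subseteq A\subseteq A'\subseteq E\subseteq\{U\le\lambda\}$. Taking closures and interiors identifies them.
\end{proof}

\appendix

\section{An example with a fat zero level set}\label{app}

We show that $A$ cannot be replaced by $A'$ in Theorem~\ref{main}, even under the assumptions of \cite{CDM}. In the example a plateau $\{u^k=0\}$ separates the two phases. Redistancing then forgets the position of the interface between lattice points, and the drift found in \cite{BGN} reappears.

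\begin{proposition}
Let $N=2$, $\cE=\{(\pm1,0),(0,\pm1)\}$, $\beta\equiv\frac12$ and $\e=h=1/n$. Let $E_0$ be the union of the squares $2p+[-1,1]^2$, $p\in\Z^2$, with $p_1+p_2$ odd. There are initial functions as in Section~\ref{sec:defscheme} for which no subsequential limit $A'$ is a subflow.
\end{proposition}

\begin{proof}
Here $\po=|\cdot|_\infty$. We take $n>30$ and multiply lengths and function values by $n$. The lattice becomes $\Z^2$, and \eqref{EL} becomes $u-n\Div_1z=g$. On the square $2np+[-n,n]^2$ put $r(i):=|i-2np|_\infty$ and $\sigma:=(-1)^{p_1+p_2}$. For integers $R\le n$ let $G_R:=\sigma\,(R-r)^+$. We say that $u$ \emph{has the sign of} $G_R$ if the two functions are positive, zero and negative at the same points.

\smallskip\noindent\textbf{Step 1:} (If $u$ is $1$-Lipschitz and has the sign of $G_R$, then $Su=G_R$).
By \eqref{order}, $Su=0$ where $u=0$. Let $u(i)>0$. Then $Su(i)\le G_R(i)$ by the Lipschitz bound. If $u(j)\le0$, a shortest lattice path from $i$ to $j$, with diagonal steps allowed, contains a point $j'$ with $r(j')=R$. There $a_u(j')=0$, so $a_u(j)+|i-j|_\infty\ge|i-j'|_\infty\ge G_R(i)$. Hence $Su(i)\ge S_-u(i)\ge G_R(i)$. The case $u(i)<0$ is symmetric.

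\smallskip\noindent\textbf{Step 2:} (If $3n/4\le R\le n$ and $\|g-G_R\|_{\ell^1}$ is small enough, then $Jg$ has the sign of $G_{R-1}$).
We describe a field $z$ by letting $-z_e(i)=z_{-e}(i+e)$ be a flux from $i$ to $i+e$. Then $-\Div_1z$ is the net outflow. Put
\[
q_r:=\frac{2r+1}{2R-5}\ \ (0\le r\le R-3),\qquad q_{R-2}:=1,\qquad q_r:=\frac{2R-3+2(R-1)/n}{2r+1}\ \ (R-1\le r<n).
\]
In each square we use coordinates centred at its centre, and call the level sets of $r$ rings. Along every edge from ring $r$ to ring $r+1$ we send the flux $\sigma q_r$. For $1\le r<n$ and $-r\le b<r$, we send the flux $\sigma(q_r+q_{r-1})(2b+1)/(4r)$ from $(b,\pm r)$ to $(b+1,\pm r)$, and from $(\pm r,b)$ to $(\pm r,b+1)$. Edges within $\{r=n\}$ carry no flux.

The net outflow is $4\sigma q_0$ at the centre. It is $0$ on $\{r=n\}$, where adjacent squares cancel. At every point of any other ring, corners included, it is
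\[
\sigma\,\frac{(2r+1)q_r-(2r-1)q_{r-1}}{2r}.
\]
Up to the factor $\sigma$, the outflow is thus $4/(2R-5)$ for $r\le R-3$, $1/(R-2)$ for $r=R-2$, $1/n$ for $r=R-1$, and $0$ for $r\ge R$. Note that $4n/(2R-5)<3$ and $n/(R-2)<2$. So the periodic function $G_R+n\Div_1z$ has the sign of $G_{R-1}$.

The set $Z:=\{r\ge R-1\}$ is infinite and connected, and the fluxes on edges within $Z$ are bounded in modulus by a constant smaller than $1$. For each $i\in Z$, add the flux $(g-G_R)(i)/n$ along a simple path in $Z$ from $i$ to infinity. If $\|g-G_R\|_{\ell^1}$ is small, the new field still satisfies $|z_e|\le1$. The function $H:=g+n\Div_1z$ vanishes on $Z$, and $\delta\le\sigma H\le M$ off $Z$ for some $\delta,M>0$.

Let $\underline u$ and $\overline u$ vanish on $Z$. Off $Z$, let $(\underline u,\overline u)=(\delta,M)$ where $\sigma=1$, and $(\underline u,\overline u)=(-M,-\delta)$ where $\sigma=-1$. Since $q_{R-2}=1$, the field $z$ calibrates both functions. As $\underline u\le H\le\overline u$, Proposition~\ref{rof} gives $\underline u\le Jg\le\overline u$.

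\smallskip\noindent\textbf{Step 3:} (The initial function).
Assign a number $\tau_P\in(0,1)$ to each closed square $P$ with $\sigma=1$. Let $\tau(i):=\min\{\tau_P:i\in P\}$ if $i$ lies in such a square, and $\tau(i):=0$ otherwise. Set $u^0:=G_n-\tau$. This function has the signs required in Section~\ref{sec:defscheme}. It is $1$-Lipschitz, because $\tau(i)\ge\tau(j)$ whenever $|i-j|_\infty=1$ and $G_n(i)=G_n(j)+1$.

By \eqref{order} and the Lipschitz bound, $G_n-\tau\le Su^0\le G_n$ on $\{G_n>0\}$. Any other point $i$ is at distance $1-G_n(i)\le n+1$ from a point $j$ with $G_n(j)=1$, and so $G_n(i)-\tau(j)\le Su^0(i)\le G_n(i)$. Hence $\|Su^0-G_n\|_{\ell^1}\le C_n\sum_P\tau_P$. We choose the $\tau_P$ so small that Step~2 applies to $g=Su^0$ with $R=n$. By Steps~1 and~2 and induction, $u^k$ has the sign of $G_{n-k}$ for $1\le k\le n/4$.

\smallskip\noindent\textbf{Step 4:} (The limit).
We return to the original units and let $n\to\infty$. For $0<t<1/4$, the complement of $A'(t)$ is the union of the squares $2p+(1-t)[-1,1]^2$ with $p_1+p_2$ even. The distance from this set is $d(x,t)=|x|_\infty-1+t$ for $1-t<|x|_\infty<1$.

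Suppose that $\partial_td\ge\Div z$ there, with $z\in\partial\phi(\nabla d)$, so that $z\cdot\nabla|x|_\infty=1$ a.e. Test the inequality with the Lipschitz function $\theta(t)\eta(|x|_\infty)$, where $\theta\in C_c^\infty(\frac18,\frac14)$ and $\eta\in C_c^\infty(\frac78,1)$ are nonnegative and not identically zero. We get
\[
\int8s\,\eta(s)\,ds\ge-\int8s\,\eta'(s)\,ds=\int8\,\eta(s)\,ds,
\]
which is impossible because $s<1$ on the support of $\eta$. So the complement of $A'$ violates (d).
\end{proof}

\end{document}
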